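\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title[Plane waves and bubble waves]{On complete and causal gravitational waves: Plane waves, bubble waves, and null rigidity without a Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit vacuum sandwich waves on $\R^4$, with an arbitrary profile, which are geodesically complete and, unlike plane waves, globally hyperbolic. They are Witten bubbles whose mass depends on retarded time. We then prove that every geodesically complete, distinguishing, Ricci-flat Kundt spacetime of dimension $4$ with non-rotating wave fronts is covered by a plane wave or by a bubble wave. This is a null version of Anderson's rigidity theorem in which no symmetry is assumed.
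\end{abstract}
\maketitle

\section{Introduction}

A \textit{Kundt spacetime} is a spacetime $(M,g)$ with a smooth foliation by totally geodesic null hypersurfaces, called \textit{fronts}; their null generators are called \textit{rays}. These spacetimes model radiation which travels without spreading (\cite{Kun61}, \cite[Chapter~31]{Exact}). We call the fronts \textit{non-rotating} if the rays are locally tangent to a nowhere vanishing vector field $k$ with
\begin{equation}\label{e-nonrot}
\nabla_Xk=0\qquad\text{for all }X\perp k.
\end{equation}
Requiring this for every $X$ gives the Brinkmann spacetimes, which include the pp-waves and plane waves. Condition \eqref{e-nonrot} is much weaker and provides no Killing field. For a vacuum Kundt spacetime of dimension $4$, it only says that the Weyl scalar $\Psi_2$ is real.

Ehlers and Kundt \cite{EK62} expected plane waves to be the only pp-waves which need no source, in the sense of being Ricci-flat and geodesically complete. Cairo showed that this is false \cite{CaiA}, but that it becomes true for distinguishing spacetimes \cite{CaiB}. Non-flat gravitational plane waves are themselves never globally hyperbolic \cite{Pen65,EE92}, so no non-flat gravitational pp-wave is the development of Cauchy data. We ask which complete and causal waves exist when the fronts are allowed to curve. It turns out that there is exactly one more family.

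\begin{definition}
Let $(\Sigma,g_\Sigma)$ be a time-oriented Lorentzian surface whose Gauss curvature $4b\geq0$ is constant along the leaves of a foliation by null curves. Locally,
\[g_\Sigma=2\,du\,dv+\big(4b(u)v^2+2a(u)v+q(u)\big)du^2.\]
The \textit{bubble wave} over $\Sigma$ is $\Sigma\times\R^2$, with polar coordinates $(r,\theta)$ on $\R^2$ and metric
\begin{equation}\label{e-bubble}
g=E^2\big(g_\Sigma-T\,db^2\big)+E\,dr^2+\frac{r^2}{E}\,d\theta^2,
\end{equation}
where
\[E=1+br^2,\qquad T=\int_0^r\frac1{s(1+bs^2)}\int_0^s\frac{t^5\,dt}{(1+bt^2)^2}\,ds.\]
\end{definition}

\begin{theorem}[Globally hyperbolic sandwich waves]\label{t-exist}
Every bubble wave is a smooth Ricci-flat Kundt spacetime with non-rotating fronts. If $b:\R\to(0,\infty)$ is any smooth function whose derivative has compact support, then the bubble wave over $\big(\R^2,\,2\,du\,dv+(4b(u)v^2+1)du^2\big)$ is geodesically complete and globally hyperbolic.
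\end{theorem}

When $b>0$ is constant, put $m=1/(4\sqrt b)$ and $R=2mE$. Then \eqref{e-bubble} becomes
\[R^2g_{\mathrm{dS}_2}+(1-2m/R)^{-1}dR^2+16m^2(1-2m/R)\,d\theta^2,\]
the four-dimensional version of Witten's bubble of nothing \cite{Wit82}. The waves of Theorem~\ref{t-exist} thus join a bubble of any mass to a bubble of any other mass. They form an infinite-dimensional family up to isometry, since the Kretschmann scalar $192b^2/E^6$ records the critical values of $b$.

Our main result is a converse.

\begin{theorem}[Null rigidity without a Killing field]\label{t-rigid}
Let $(M,g)$ be a geodesically complete, distinguishing, Ricci-flat Kundt spacetime of dimension $4$ with non-rotating fronts. Then its universal cover is isometric to one of the following:
\begin{enumerate}
\item[(a)] a plane wave;
\item[(b)] the bubble wave over a complete, simply connected surface whose curvature has no zero of infinite order.
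\end{enumerate}
If $(M,g)$ is moreover globally hyperbolic and not flat, then (b) holds.
\end{theorem}

We prove Theorem~\ref{t-exist} in \S\ref{s-equations} and \S\ref{s-exist}. The causal part of Theorem~\ref{t-rigid} is in \S\ref{s-causal}, and the proof is completed in \S\ref{s-rigid}. None of the three hypotheses of completeness, causality and non-rotation can be dropped; see Remark~\ref{r-sharp}.

\subsection{Relation to previous work}
Anderson \cite{And00} proved that complete, chronological, stationary vacuum spacetimes of dimension $4$ are flat. Costa e Silva and Flores \cite{CF17} conjectured an analogue for Brinkmann spacetimes, and proved it with Herrera when there is a second, transversal Killing field \cite{CFH18}. The result closest to ours is Cairo's proof of the conjecture for complete, transversally complete, strongly causal Brinkmann spacetimes \cite[Theorem~1.2]{CaiB}. A parallel null field forces the fronts to be flat (see \eqref{e-ric1}), so this is contained in case (a) of Theorem~\ref{t-rigid}.

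Our proof uses Cairo's idea of expanding the time gained on a long excursion in a Fourier series in its direction. Here the gain is a nonlinear functional of the metric coefficients, so we apply the expansion to the light cone instead of to individual curves. The description of light cones by a Hamilton--Jacobi equation was developed for Brinkmann spacetimes by Minguzzi \cite{Min12}. Building coordinates by exponentiating along the fronts follows Leistner and Schliebner \cite{LS16}.

The metrics with constant $b$ are among the B-metrics of \cite{EK62}, and their causal structure is studied in \cite{AFHS02}. The equation satisfied by a single front is the extremal horizon equation \cite{PLJ04}. Kundt waves are usually placed on a curved background by keeping the fronts fixed and adding a term $H\,du^2$, as in \cite{PO03}. Theorem~\ref{t-causal} shows that on the bubble, every nontrivial regular wave of that kind fails to be distinguishing. We know of no earlier appearance of \eqref{e-bubble} with non-constant $b$. (Other complete, globally hyperbolic waves are known, such as Einstein--Rosen pulses, but they are not Kundt.)

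Finally, Galloway \cite{Gal00} showed that a null line in a null complete vacuum spacetime lies in a totally geodesic null hypersurface, and forces flatness in the asymptotically simple case. In Theorem~\ref{t-exist} every ray is a null line, and yet a free function remains.

\subsection{Statement on AI usage}
This paper, including its proofs, was produced by Claude, an AI model.

\subsection{Notation}
Spacetimes are smooth, connected and time-oriented. We write $A\lesssim B$ for $A\leq CB$ with $C$ constant, and $\av f$ for the mean of $f$ over a circle $r=\mathrm{const}$. A future-distinguishing spacetime has the following property at every point $p$ \cite[\S6.4]{HE73}:
\begin{enumerate}
\item[(D)] every neighborhood $U$ of $p$ contains a neighborhood $V$ of $p$ such that no future-directed causal curve from $p$ leaves $U$ and then returns to $V$.
\end{enumerate}
Property (D) is preserved under pullback by a local isometry which respects the time orientation. We also use that a connection-preserving local diffeomorphism from a geodesically complete manifold to a connected one is a covering \cite{Hic59}.

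\section{The field equations for non-rotating fronts}\label{s-equations}

Let $k$ satisfy \eqref{e-nonrot}, and let $u$ be a local submersion, increasing to the future, whose level sets lie in fronts. After fixing the sign of $k$, we have $k=\varphi\nabla u$ with $\varphi>0$. Both $k$ and $\nabla u$ are geodesic, so $k\varphi=0$. In any coordinates $(u,v,x^1,x^2)$ with $\partial_v=\varphi^2\nabla u$,
\begin{equation}\label{e-kundt}
g=\varphi^2\big(2\,du\,(dv+A)+F\,du^2\big)+\gamma,\qquad A=A_i\,dx^i,\quad\gamma=\gamma_{ij}\,dx^idx^j.
\end{equation}
Note that $-\partial_v$ is future-directed. When applied to the coefficients of \eqref{e-kundt}, the symbols $d$, $\nabla$, $\dv$, $\Delta$, $*$ refer to the variables $x^i$ and the metric $\gamma$, whose Gauss curvature is denoted by $K$. We use the frame
\[\ell=\varphi^{-2}\partial_v,\qquad n=\partial_u-\tfrac12F\partial_v,\qquad D_i=\partial_i-A_i\partial_v,\]
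whose nonzero products are $g(\ell,n)=1$ and $g(D_i,D_j)=\gamma_{ij}$. Put $\omega=-d\log\varphi$. Since the fronts are totally geodesic, $\partial_v\gamma=0$, and the Koszul formula gives $\nabla_{D_i}\ell=(\omega_i+\frac12\partial_vA_i)\ell$. Hence \eqref{e-nonrot} says exactly that $\varphi$, $\gamma$ and $A$ do not depend on $v$. The function $K$ and the $1$-form $\omega$ along the fronts are defined on all of $M$.

Set
\[S=\tfrac12\partial_u\gamma,\quad\Omega=\varphi^2dA,\quad\kappa=\tfrac12\partial_vF-2\partial_u\log\varphi,\quad Y_i=\varphi^2\big(\tfrac12D_iF-\partial_uA_i\big).\]
The brackets are $[D_i,\ell]=2\omega_i\ell$, $[n,\ell]=\kappa\ell$, $[D_i,D_j]=-\Omega_{ij}\ell$ and $[D_i,n]=-Y_i\ell$. With $B=S+\frac12\Omega$, the connection is determined by these and by
\begin{gather*}
\nabla_\ell\ell=0,\qquad\nabla_{D_i}\ell=\omega_i\ell,\qquad\nabla_n\ell=\kappa\ell+\omega^jD_j,\qquad\nabla_nn=-\kappa n-Y^jD_j,\\
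\nabla_{D_i}D_j=\Gamma_{ij}^lD_l-B_{ij}\ell,\qquad\nabla_{D_i}n=-\omega_in+B_i{}^jD_j.
\end{gather*}
It follows that $\Ric(\ell,\ell)=\Ric(\ell,D_i)=0$ and
\begin{equation}\label{e-ric1}
\Ric(D_i,D_j)=K\gamma_{ij}-2\varphi^{-1}\nabla_i\nabla_j\varphi,\qquad\varphi^2\Ric(\ell,n)=\tfrac12\partial_v^2F-\varphi\Delta\varphi-|d\varphi|^2.
\end{equation}
We need the other components only when $\operatorname{tr}S=0$, in which case
\begin{equation}\label{e-ric2}
\begin{aligned}
\Ric(n,D_i)&=D_i\kappa-\partial_u\omega_i+\nabla^jS_{ij}+\tfrac12\nabla^j\Omega_{ij}-\Omega_{ij}\omega^j,\\
\Ric(n,n)&=-\dv Y+A^i\partial_vY_i-|S|^2+\tfrac14\Omega_{ij}\Omega^{ij}.
\end{aligned}
\end{equation}
A curve in a front is a geodesic if and only if its projection $x$ is a geodesic of $\gamma$ and
\begin{equation}\label{e-frontgeo}
\big(\varphi^2(\dot v+A(\dot x))\big)^{\textstyle\cdot}=S(\dot x,\dot x).
\end{equation}

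\begin{definition}
Let $I$ be an interval and let $b:I\to[0,\infty)$ be smooth. A metric \eqref{e-kundt} on $I\times\R\times\R^2$ is \textit{standard}, with profile $b$, if $\varphi=E=1+b(u)r^2$ and $\gamma=E\,dr^2+r^2E^{-1}d\theta^2$.
\end{definition}

This $\gamma$ is smooth at the origin, since $E\gamma=dr^2+r^2d\theta^2+b(1+E)(r\,dr)^2$, and so is $T$. It is also complete, so the fronts of a standard metric are complete by \eqref{e-frontgeo}. Write $\gamma=ds^2+\xi^2d\theta^2$, where $ds=\sqrt E\,dr$ and $\xi=r/\sqrt E$. Then
\begin{equation}\label{e-cigar}
\partial_s\xi=E^{-2},\qquad\partial_sE=2b\xi,\qquad K=4bE^{-3},\qquad\dv(E^2dT)=\xi^4.
\end{equation}
From now on a prime denotes $d/du$.

\begin{lemma}\label{l-equations}
For a standard metric, define $N$ by $dA=E^{-4}N\vol$. The metric is Ricci-flat if and only if $F=4bv^2+2\alpha v+H-b'^2T$, where $\alpha$ and $H$ are functions of $(u,x)$ satisfying
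\begin{align}
2E^2(d\alpha-4bA)&=*dN,\label{e-mom}\\
\dv\big(E^2(dH-2\alpha A-2\partial_uA)\big)\vol&=d(NA).\label{e-ham}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e-cigar}, $\nabla^2E=\frac12KE\gamma$ and $E\Delta E+|dE|^2=4b$. So the components \eqref{e-ric1} vanish exactly when $F$ has the stated form. Next, $S=\sigma(ds^2-\xi^2d\theta^2)$ with $\sigma=\frac12\partial_u\log E=\frac12b'\xi^2$. Hence $\operatorname{tr}S=0$, $|S|^2=\frac12b'^2\xi^4$, and
\[\dv S=(\partial_s\sigma+2\sigma\,\partial_s\xi/\xi)\,ds=d\,\partial_u\log E.\]
Since $D\kappa-\partial_u\omega=d\alpha-4bA-d\,\partial_u\log E$, the equation $\Ric(n,D_i)=0$ is \eqref{e-mom}. Given \eqref{e-mom},
\[2Y=v\,{*dN}+E^2(dH-2\alpha A-2\partial_uA)-b'^2E^2dT.\]
The first term is divergence-free, and the last one cancels $|S|^2$ in \eqref{e-ric2}. Finally,
\[\big(A^i\partial_vY_i+\tfrac14\Omega_{ij}\Omega^{ij}\big)\vol=\tfrac12(dN\wedge A+N\,dA),\]
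so the equation $\Ric(n,n)=0$ is \eqref{e-ham}.
\end{proof}

Taking $A=0$, $\alpha=a(u)$ and $H=q(u)$ proves the first assertion of Theorem~\ref{t-exist}.

\section{Proof of Theorem \ref{t-exist}}\label{s-exist}

Here $A=0$ and $F=4bv^2+1-b'^2T$. Since $b$, $1/b$ and $b'$ are bounded, and $0\leq\partial_rT\leq r/(2b^2E)$, we have
\begin{equation}\label{e-bounds}
|dE|+|\partial_u\log E|+|S|\lesssim1,\qquad0\leq T\lesssim\log E,\qquad|dT|\lesssim1/E.
\end{equation}

\textit{Global hyperbolicity.} A future-directed timelike curve from $p_0$ to $p_1$ can be parameterized by $u$, and then $2v'+|x'|^2/E^2\leq b'^2T$. Let $\rho$ be the maximum of $\log E$ on the curve. With constants depending on $p_0$ and $p_1$, we get $\int|x'|^2E^{-2}du\lesssim1+\rho$. Since $|(\log E)'|\lesssim1+|x'|/E$, this gives $\rho\lesssim\sqrt{1+\rho}$. Thus $r$ is bounded and $v'$ is bounded above, so $v$ is bounded as well. Hence $I^+(p_0)\cap I^-(p_1)$ is precompact. This set is causally convex, and $\Lambda u-v$ has timelike gradient on it when $\Lambda$ is large. So the spacetime is strongly causal with precompact causal diamonds, and is therefore globally hyperbolic \cite[Lemma~4.29]{BEE96}.

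\textit{Completeness.} Geodesics tangent to a front are complete. On any other geodesic, with affine parameter $\lambda$, the derivative $\dot u$ never vanishes. The map $(u,v)\mapsto(-u,-v)$ preserves our class of metrics, so it suffices to treat the end at which $u$ increases. Let $\eps$ be the squared norm of the velocity, and put
\[P=E^2\dot u>0,\qquad J=E^2(\eps-|\dot x|^2).\]
Then $d\lambda=E^2du/P$, and the Euler--Lagrange equations give
\begin{equation}\label{e-geo}
\begin{gathered}
P'=4bvP,\qquad2v'+F=J/P^2,\\
J'=2J\,\partial_u\log E+2E^2S(\dot x,\dot x)+PE^2b'^2\,dT(\dot x).
\end{gathered}
\end{equation}

Suppose first that $u\to\infty$. Eventually $b$ is constant, and then so are $J$ and $P(4bv^2+1)+J/P$. Hence $P$ and $\dot u$ are bounded, and the affine length is infinite.

Now suppose that $u\to u_*<\infty$ in finite affine length, so that $E^2/P$ is integrable on $[u_1,u_*)$. We show that the geodesic extends. Let $Q=(E^2+|J|)^{1/2}$, so that $E|\dot x|\lesssim Q$. By \eqref{e-bounds} and \eqref{e-geo}, we have $|J'|\lesssim Q^2+PQ$ and $|E'|\lesssim E+EQ/P$, and therefore
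\[|Q'|\lesssim Q+P+E^2/P.\]
Gr\"onwall's inequality gives $Q\lesssim P^*$, where $P^*(u)=2+\max_{[u_1,u]}P$. So for $C_1$ large, the nondecreasing function $L=C_1\sqrt{\log P^*}$ satisfies $4bL^2\geq b'^2T$ and $L(u_1)\geq v(u_1)$. Put $\zeta=P(v-L)$. Using \eqref{e-geo} and $J\leq\eps E^2$, we find
\[\zeta'\leq\frac{2b\zeta^2}{P}+\frac{\eps E^2}{2P}\leq c_0(1+\zeta^2)\frac{E^2}P,\]
where $c_0$ depends only on $\eps$ and $\max b$. Choose $u_1$ so that $c_0\int_{u_1}^{u_*}E^2P^{-1}du<\pi/4$. Then $\zeta\leq1$, so $(\log P)'\leq4b(L+1/P)$, and Gr\"onwall's inequality shows that $P^*$ is bounded. Hence $E$, $J$ and $L$ are bounded, and $Pv$ is bounded above.

By \eqref{e-geo}, $(Pv)'\geq-P/2+J/(2P)$, which is integrable, so $Pv$ is also bounded below. Then $(\log P)'=4b(Pv)/P$ is integrable, so $1/P$ and $v$ are bounded. The velocity therefore stays in a compact subset of $T\R^4$, and the geodesic extends.\qed

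\section{The causality of waves with standard fronts}\label{s-causal}

Equations \eqref{e-mom} and \eqref{e-ham} have many solutions. Causality eliminates almost all of them.

\begin{theorem}\label{t-causal}
Let $g$ be a Ricci-flat standard metric satisfying (D). After a $u$-dependent rotation of $\R^2$ and a substitution $v\mapsto v+f(u,x)$, we have $A=0$ and $\alpha=a(u)$, and moreover:
\begin{enumerate}
\item[(a)] $H(u,\cdot)$ is a polynomial of degree $\leq2$ for $u$ in the interior of $\{b=0\}$;
\item[(b)] $H(u,\cdot)$ is constant for $u$ in the closure of $\{b>0\}$.
\end{enumerate}
In particular, if $\{b>0\}$ is dense, then $g$ is a bubble wave.
\end{theorem}

We begin with some simplifications. Dividing \eqref{e-mom} by $E^2$ and applying $d$ gives $\dv(E^{-2}dN)=-8bE^{-4}N$, which is equivalent to
\begin{equation}\label{e-N}
(\Delta+3K)(N/E)=0.
\end{equation}
The rotation $\theta\mapsto\theta+\vartheta(u)$ adds $\vartheta'r^2E^{-3}d\theta$ to $A$, so we may assume that $N=0$ at $r=0$. Then $\av N/E$ is a smooth radial solution of \eqref{e-N} which vanishes at the origin, so $\av N=0$. By Stokes' theorem, $\av{A(\partial_\theta)}=0$. Thus $A(\partial_\theta)$ has a smooth primitive in $\theta$, obtained by integrating over rotations. Since $v\mapsto v+f$ adds $df$ to $A$, we can arrange that
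\begin{equation}\label{e-gauge}
A=A_s\,ds,\qquad\av{A_s}=0.
\end{equation}
These are the coordinates of the theorem. By \eqref{e-mom}, $\av\alpha=a(u)$ does not depend on $r$.

By continuity, it suffices to prove the claims on some interval $(u_0,u_0+\delta)$, for each interior point $u_0$ of $I$ near which either $b\equiv0$ (the \textit{flat case}) or $b>0$ (the \textit{curved case}). Let $q(u)=H(u,0)$, and solve
\[2f'+4bf^2+2af+q=0,\qquad\tilde u''=-(4bf+a)\tilde u',\qquad\tilde u'>0\]
near $u_0$. The coordinates $\tilde u$ and $\tilde v=(v-f)/\tilde u'$ preserve the standard form, \eqref{e-gauge} and the claims, and in them $a=q=0$. So we assume that $a=q=0$ and $u_0=0$. Integrating \eqref{e-ham} over a disc now gives
\begin{equation}\label{e-meanH}
\av H=2\int_0^s\av{\alpha A_s}\,ds.
\end{equation}

Let $p$ be the point $u=v=r=0$, and define
\[\Phi(u,x)=\sup\{v:(u,v,x)\in I^+(p)\}.\]

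\begin{lemma}\label{l-cone}
For small $\delta>0$, the function $\Phi$ is finite and locally Lipschitz on $(0,\delta)\times\R^2$, and almost everywhere
\begin{equation}\label{e-HJ}
\partial_u\Phi+2b\Phi^2\geq\tfrac12E^2|d\Phi+A|^2-\alpha\Phi-\tfrac12H.
\end{equation}
\end{lemma}

\begin{proof}
A curve parameterized by $u$ is causal if and only if
\begin{equation}\label{e-causal}
v'\leq-A(x')-\tfrac12F-\tfrac12E^{-2}|x'|^2.
\end{equation}
The curve $v=r=0$ is null, so $\Phi(u,0)\geq0$. If $\Phi(u,0)>1$, then a causal curve from $p$ leaves $\{v<1\}$ and returns along a ray to $(u,0,0)$. So (D) gives $\Phi(u,0)\leq1$ on some interval $(0,\delta)$.

Fix $R$. On $\{r\leq R\}$ there is a constant $C$ such that every curve with $|v|\geq1$, $v'=-Cv^2$ and Euclidean speed at most $|v|$ is timelike. Put $\Lambda=e^{2CR}$. For $L\geq1$, such a curve joins any two points of the disc in time $O(1/L)$, while $v$ goes either from $-L$ to $-\Lambda L$, or from $\Lambda L$ to $L$. The first kind, starting at $r=0$, shows that $\Phi$ is locally bounded below. The second kind, ending at $r=0$, shows that $\Phi$ is locally bounded above.

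Every point $w\neq p$ of $\partial I^+(p)$ is the future endpoint of a null geodesic in $\partial I^+(p)$ which either starts at $p$ or is past-inextendible \cite[Theorem~3.20]{Pen72}. Over a compact subset of $(0,\delta)\times\R^2$, the directions of these geodesics stay away from $\partial_v$. Otherwise a limit of them would be a half-ray $\{v\geq v_0\}$ in $\partial I^+(p)$, contradicting the upper bound on $\Phi$. Hence the light cone of a slightly earlier point of the geodesic is, near $w$, a graph over $(u,x)$ of uniform size and uniformly bounded slope. This graph passes through $w$ and lies below $\Phi$. Therefore $\Phi$ is locally Lipschitz.

Where $\Phi$ is differentiable, $\partial_u\Phi+d\Phi(x')$ is at least the right side of \eqref{e-causal} at $v=\Phi$, for every vector $x'$. Maximizing over $x'$ and discarding $b'^2T\geq0$ gives \eqref{e-HJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-causal}]
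\textit{Step 1: Averaging.} For $j\neq0$, let $\Phi_j,\alpha_j,N_j,H_j,A_j$ be the Fourier coefficients in $\theta$ of $\Phi,\alpha,N,H,A_s$. Put $z=br^2$ and $k_j=E^2\xi^{-2}(j^2-4zE^{-3})$. Since $zE^{-3}\leq4/27$, we have $k_j\gtrsim r^{-2}$. We average \eqref{e-HJ}, use \eqref{e-gauge} and \eqref{e-meanH}, and complete the square in each $\Phi_j$. The result is
\begin{equation}\label{e-avg}
\partial_u\av\Phi+2b\av\Phi^2\geq\tfrac12E(\partial_r\av\Phi)^2+\mathcal Q+\mathcal G,
\end{equation}
where
\begin{align*}
\mathcal Q&=\frac12\sum_{j\neq0}\Big(E^2|\partial_s\Phi_j+A_j|^2+k_j|\Phi_j-\alpha_j/k_j|^2\Big),\\
\mathcal G&=-\int_0^s\av{\alpha A_s}\,ds-\sum_{j\neq0}\frac{|\alpha_j|^2}{2k_j}.
\end{align*}
The term $\mathcal G$ is locally bounded and does not involve $\Phi$.

\textit{Step 2: The size of $\mathcal G$.} Let $t=\log r+z/2$, so that $dt=ds/\xi$. By \eqref{e-N}, $N_j/E$ is a multiple of the solution $n_j$ of
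\[\partial_t^2n_j=(j^2-V)n_j,\qquad V=12zE^{-4},\]
which is asymptotic to $e^{|j|t}$ as $t\to-\infty$. The function $n_*=r/E$ satisfies
\[\partial_t\log n_*=\frac{1-z}{E^2}\geq-\frac18,\qquad\frac{\partial_t^2n_*}{n_*}+V=\frac{1+4z+3z^2}{E^4}\leq1.\]
By Sturm comparison, $n_j>0$ and $\nu_j=\partial_t\log n_j$ lies in $[-\frac18,|j|]$. In the curved case, the equation $\partial_t\nu_j=j^2-V-\nu_j^2$ then shows that $\nu_j/|j|\to1$ as $z\to\infty$, uniformly in $j$. Thus $\partial_tN_j=\lambda_jN_j$, where $\lambda_j=\nu_j+2zE^{-2}$ also satisfies $\lambda_j/|j|\to1$. In the flat case $\lambda_j=|j|$.

The definition of $N$ and the angular part of \eqref{e-mom} give
\begin{equation}\label{e-modes}
A_j=-\frac{\xi N_j}{ijE^4},\qquad\alpha_j=\frac{\lambda_jN_j}{2ijE^2}.
\end{equation}
With $W_j=\xi^2|N_j|^2/(j^2E^6)$, we therefore have
\[\mathcal G=\sum_{j\neq0}\Big(\frac12\int_{-\infty}^t\lambda_jW_j\,dt-\frac{\lambda_j^2\,W_j}{8(j^2-4zE^{-3})}\Big),\qquad\partial_tW_j=\Big(2\lambda_j+\frac{2-12z}{E^2}\Big)W_j.\]
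In the flat case $W_j$ is proportional to $r^{2|j|+2}$, and
\begin{equation}\label{e-Gflat}
\mathcal G=\sum_{j\neq0}\frac{|j|-1}{8(|j|+1)}W_j.
\end{equation}
In the curved case there is an $r_0$, independent of $j$ and $u$, beyond which $W_j\leq\partial_tW_j\leq2\lambda_jW_j$ and the subtracted term is at most $W_j/6$. Hence
\begin{equation}\label{e-Gcurved}
\mathcal G\geq\frac1{12}\sum_{j\neq0}W_j-C\qquad(r\geq r_0).
\end{equation}
In both cases $\mathcal G$ is bounded below.

\textit{Step 3: $N$ vanishes.} Fix a real $\chi\in C_c^\infty(0,\delta)$, let $\|\cdot\|$ be the norm of $L^2(\chi^2du)$, and put $y(r)=\|\av\Phi\|$. Multiplying \eqref{e-avg} by $\chi^2$ and integrating by parts in $u$ gives, for almost every $r$,
\[\tfrac12(1+r^2\min b)\Big(\frac{dy}{dr}\Big)^2+\int\chi^2(\mathcal Q+\mathcal G)\,du\leq Cy+2y^2\max b.\]
Since $\mathcal Q+\mathcal G$ is bounded below, $y=O(r^2)$ in the flat case, and $y$ grows at most polynomially in the curved case. Consequently, for almost every $r\geq1$,
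\begin{equation}\label{e-growth}
\int\chi^2(\mathcal Q+\mathcal G)\,du\lesssim\begin{cases}r^2&\text{in the flat case,}\\r^C&\text{in the curved case.}\end{cases}
\end{equation}

In the curved case a nonzero $W_j$ grows at least like $e^{br^2/2}$, so \eqref{e-Gcurved} and \eqref{e-growth} force $N=0$. In the flat case \eqref{e-Gflat} and \eqref{e-growth} force $N_j=0$ for $|j|\geq2$. Write $N_1=ic(u)r$. By \eqref{e-modes}, the bound on $\mathcal Q$ gives
\[\|\partial_r\Phi_1-cr^2\|\lesssim r,\qquad\|\Phi_1-\tfrac12cr^3\|\lesssim r^2.\]
Integrating the first estimate gives $\|\Phi_1-\frac13cr^3\|\lesssim r^2$, so $c=0$. Thus $N=0$ in both cases, and $A=\alpha=0$ by \eqref{e-modes}.

\textit{Step 4: The function $H$.} Now $\av H=0$, and $\mathcal Q\gtrsim r^{-2}\av{(\Phi-\av\Phi)^2}$. So $\av{\|\Phi\|^2}$ is $O(r^4)$ in the flat case, and grows at most polynomially in the curved case. By \eqref{e-HJ},
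\[-\int\chi^2H\,du\lesssim\|\Phi\|+\|\Phi\|^2\max b.\]
The left side has mean zero on each circle, so its $L^1$ norm is twice that of its positive part. Hence each $|\int\chi^2H_j\,du|$ is bounded by the right side of \eqref{e-growth}, with a new $C$.

On the other hand, \eqref{e-ham} now reads $(\Delta-K)(EH)=0$. Since $K\geq0$, we get $EH_j=c_j(u)h_j$, with $c_j$ continuous and $h_j\geq e^{|j|t}$. If $c_j(u_1)\neq0$, concentrate $\chi$ near $u_1$, so that $c_j$ has nearly constant argument on its support. Then
\[\Big|\int\chi^2H_j\,du\Big|\gtrsim\int\chi^2E^{-1}r^{|j|}e^{|j|br^2/2}\,du.\]
This is possible only in the flat case, and only for $|j|\leq2$.
\end{proof}

Causality also prevents curved fronts from emerging smoothly out of flat ones.

\begin{lemma}\label{l-transition}
Consider a bubble wave over $0\leq u<\delta$, smooth up to $u=0$. Suppose that $b$ vanishes to infinite order at $0$, but takes positive values arbitrarily close to $0$. Then (D) fails at a point with $u=r=0$.
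\end{lemma}

\begin{proof}
As above, we may assume that $a=q=0$. A radial curve is causal if $2v'\leq-4bv^2+b'^2T-r'^2/E$. Direct substitution shows that for any constant $u_*$, this holds for the curves
\begin{equation}\label{e-radial}
v=\frac{r^2}{2(u_*-u)},\qquad r'=-\frac{Er}{u_*-u}.
\end{equation}
On such a curve $r/|u-u_*|$ does not increase as $u$ approaches $u_*$, so the curve reaches $v=r=0$ at $u=u_*$.

Let $u_m$ be the first time at which $b=e^{-m}$. Then $u_m\to0$, and $\log(1/u_m)=o(m)$ because $b$ vanishes to infinite order. So along a subsequence, $\tau=u_m-u_{m+1}$ is $o(u_{m+1})$. Put $R=e^{m/2}$. We construct a causal curve from the origin in three pieces.

First, follow \eqref{e-radial} with $u_*=0$ so as to reach $r=R$ at time $u_{m+1}$. At this time $w=v/R^2$ equals $-1/(2u_{m+1})$.

Next, follow the null curve with $r=R$. On $[u_{m+1},u_m]$, the function $z=bR^2\leq1$ goes from $1/e$ to $1$, and $T\geq R^6/288$. Hence
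\[w'\geq-2w^2+z'^2/576.\]
In particular $w\geq-1/(2u_{m+1}-2\tau)=-o(1/\tau)$. If $|w|\leq c/\tau$ on the whole interval, then integrating and using the Cauchy--Schwarz inequality gives $2c+2c^2\geq(1-1/e)^2/576$. So for a small absolute constant $c>0$, we have $w=c/\tau$ at some time $\bar u\leq u_m$.

Finally, follow \eqref{e-radial} with $u_*=\bar u+\tau/(2c)$. The whole curve visits $r=R$ and ends at $(u_*,0,0)$. Since $R\to\infty$ and $u_*\to0$, (D) fails.
\end{proof}

\section{Proof of Theorem \ref{t-rigid}}\label{s-rigid}

Let $(M,g)$ be as in the theorem. We first show that completeness makes the fronts standard.

\begin{lemma}\label{l-front}
On each front, either $K=0$ and $\omega=0$ everywhere, or $K>0$ everywhere and $\omega$ has a zero.
\end{lemma}

\begin{proof}
By \eqref{e-ric1}, $\nabla^2\varphi=\frac12K\varphi\gamma$. Taking the divergence shows that $K\varphi^3=2m$ is locally constant on the front, and then so is $|d\varphi|^2+2m/\varphi$. Along a unit speed geodesic of the front, we continue $\varphi$ by integrating $\omega$, and obtain a positive solution of $\ddot\varphi=m/\varphi^2$ on $\R$. If $m\leq0$, this solution is concave and hence constant, so $m=0$ and $\omega=0$. If $m>0$, start in the direction $-\nabla\varphi$. Since $\dot\varphi^2+2m/\varphi$ is constant, $\dot\varphi^2=|d\varphi|^2$ along the geodesic, and $\dot\varphi$ vanishes after a finite time.
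\end{proof}

\begin{lemma}\label{l-chart}
Let $c:I\to M$ be a curve which crosses the fronts transversally towards the future, and along which $\omega=0$. Then there is a local isometry $\Psi:I\times\R\times\R^2\to M$ from a standard metric with profile $b=\frac14K\circ c$, such that $\Psi(u,0,0)=c(u)$. It maps each front onto a front of $M$ as a covering.
\end{lemma}

\begin{proof}
Along $c$, choose vectors $\ell,e_1,e_2$ tangent to the fronts, with $\ell$ null, $g(\ell,c')=1$ and $e_1,e_2$ orthonormal. Put $\Psi(u,w,y)=\exp_{c(u)}(w\ell+y^ie_i)$.

Along a unit speed geodesic of the front starting at $c(u)$, normalize $\varphi(0)=1$. Then $\dot\varphi(0)=0$ and $\ddot\varphi=2b/\varphi^2$. By \eqref{e-cigar}, $\varphi=E$ and $K=4bE^{-3}$ as functions of the arclength $s=|y|$. So the angular Jacobi field has length $\xi>0$. By \eqref{e-frontgeo}, $\partial_v=\varphi k$ is a Jacobi field, and hence $fk$ is a Jacobi field whenever $\ddot f=\frac12Kf$. Since $K\geq0$, it follows that $d\Psi(\partial_w)$ is a positive multiple of $k$, with a factor independent of $w$. Finally, $\Psi$ maps each slice $u=\mathrm{const}$ into a leaf of a foliation, and $d\Psi(\partial_u)$ is transversal to this leaf at one point, hence at every point.

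So $\Psi$ is a local diffeomorphism. Replacing $s$ by $r$ and rescaling $w$ to $v$ puts $\Psi^*g$ in standard form. The last claim holds because standard fronts are complete.
\end{proof}

Suppose that $K=0$ on $M$. Apply Lemma~\ref{l-chart} to a complete transversal geodesic $c$, and then apply Theorem~\ref{t-causal}. We have $\nabla_{c'}\ell=a\ell$ and $g(\ell,c')=1$, so $a=0$. Thus $\Psi^*g$ is a plane wave on $\R^4$. Plane waves are complete \cite{EK62}, so $\Psi$ is a covering, and (a) holds. If $M$ is globally hyperbolic, then so is this plane wave, which is then flat by \cite{EE92}.

Suppose from now on that $K$ is not identically zero. Locally $K=2m(u)\varphi^{-3}$, so $K$ has the same order of vanishing at all points of a front. Call a front \textit{regular} if this order is finite (possibly zero), and $\omega$ vanishes along the front to at least the same order. The union $\mathcal V$ of the regular fronts is open and nonempty. On $\mathcal V$, the field
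\[Z=-2\omega^\sharp/K\]
is a smooth section of $k^\perp/k$, constant along the rays, and $\nabla Z=\mathrm{Id}-2\omega\otimes Z$ by \eqref{e-ric1}. So $\Sigma=\{Z=0\}$ is a timelike surface made up of rays. It meets every regular front: by Lemma~\ref{l-front} if $K>0$, and because $\nabla Z=\mathrm{Id}$ if $K=0$.

By Lemma~\ref{l-chart} and Theorem~\ref{t-causal}, every transversal curve in $\Sigma$ gives a local isometry from a bubble wave into $M$. In the bubble wave, $Z=\xi E^2\partial_s$ and $K|Z|^2=4br^2$, and $s/(\xi E^2)$ is a smooth function of $br^2$. Hence there is a universal smooth function $f$ on $[0,\infty)$ such that
\begin{equation}\label{e-axis}
\exp_p\big(-f(K|Z|^2)\,Z\big)\in\Sigma\qquad\text{for all }p\in\mathcal V,
\end{equation}
for any lift of $Z$ to $k^\perp$.

\begin{lemma}\label{l-regular}
Every front is regular.
\end{lemma}

\begin{proof}
Otherwise there is a null geodesic $c:[0,\delta)\to M$, transversal to the fronts and with affine parameter $u$, such that $c(0)\notin\mathcal V$ and $c(u)\in\mathcal V$ for $u>0$. Since $M$ is both future- and past-distinguishing, we may assume that $c$ is future-directed. Applying \eqref{e-axis} to $c(u)$, with $Z$ lifted orthogonally to $c'$, gives a transversal curve $\hat c:(0,\delta)\to\Sigma$. The geodesic $c$ lifts, for $u>0$, to the bubble wave built on $\hat c$.

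Let $X=\partial_\theta$. Since $X$ is a Killing field, the pair $(X,\nabla X)$ solves a linear ODE along $c$ whose coefficients are given by the curvature of $M$. It therefore extends smoothly to $u=0$. We have $|X|=\xi$, and $\nabla X$ acts on $k^\perp/k$ as $\partial_s\xi=E^{-2}$ times a quarter turn. So $E^{-2}$ extends smoothly to $u=0$ along $c$.

We claim that its value there is positive. Suppose instead that $z=br^2\to\infty$ as $u\to0$. With $h=g(X,c')$, the radial equation for the null geodesic $c$ is
\[(Er')'=-br\,r'^2-(2z-1)h^2r^{-3}-\tfrac12E^2b'^2\,\partial_rT.\]
Put $\eta=r'/r$ and $\mu=b'/b$. For $z\geq\frac12$, this gives
\[\eta'\leq-\Big(1+\frac{3z}E\Big)\eta^2-\frac zE\,\mu\eta-\frac{\mu^2}{4z}\int_0^z\frac{\zeta^2\,d\zeta}{(1+\zeta)^2}.\]
As $z\to\infty$, the coefficients tend to those of $-(4\eta^2+\mu\eta+\frac14\mu^2)$, which is at most $-2\eta^2-\frac18\mu^2$. So after shrinking $\delta$,
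\[\eta'\leq-\eta^2-\tfrac1{10}\mu^2\qquad\text{on }(0,\delta].\]
It follows that $\eta(\delta)\leq\eta\leq1/u$. The lower bound shows that $r$ is bounded, so $\xi\to0$. Since $\xi$ is the length of a smooth section of $k^\perp/k$, we get $\xi\lesssim u$, and so $b=z/(E\xi^2)\gtrsim u^{-2}$. By the Cauchy--Schwarz inequality,
\[\int_u^\delta t\,\mu(t)^2\,dt\geq(4-o(1))\log(1/u).\]
But $(u\eta)'\leq\frac1{4u}-\frac1{10}u\mu^2$, and $\frac4{10}>\frac14$. Integrating gives $u\eta\to+\infty$ as $u\to0$, which contradicts $\eta\leq1/u$. This proves the claim.

Now $Z$ is a quarter turn of $E^2X$, so it extends smoothly to $u=0$ along $c$. By \eqref{e-axis}, so does $\hat c$, and it remains transversal with $\omega=0$. Lemma~\ref{l-chart} and Theorem~\ref{t-causal} give a local isometry into $M$ from a bubble wave over $0\leq u<\delta$. By Lemma~\ref{l-transition}, $b$ vanishes at most to finite order at $0$. Since $K=4bE^{-3}$ and $\omega=-2bE^{-1}r\,dr$, the front through $c(0)$ is regular, a contradiction.
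\end{proof}

It remains to identify the universal cover. The surface $\Sigma$ is now closed in $M$. In each bubble wave it corresponds to the axis $r=0$, so it is totally geodesic (hence complete) and has flat normal bundle. Its curvature $4b=K$ has no zero of infinite order.

Let $\mathcal F$ be a front, and consider its covering by a front $\R\times\R^2$ of a bubble wave. The preimage of $\Sigma\cap\mathcal F$ is the single ray $r=0$. A nontrivial deck transformation would act freely on this ray and produce a closed causal curve in $M$. So the covering is a diffeomorphism. In a bubble wave with complete rays, the normal exponential map of the axis is a diffeomorphism, by \eqref{e-frontgeo}. Hence the normal exponential map of $\Sigma$ is a diffeomorphism onto $M$. In particular, $\Sigma$ is connected.

Fix a parallel orthonormal normal frame over the universal cover $\tilde\Sigma$. A local isometry is determined by its differential at a point. So the local isometries constructed above, composed with elements of $O(2)$ to match this frame, fit together into a local isometry from the bubble wave over $\tilde\Sigma$ to $M$. Under the normal exponential maps, it corresponds to the covering of the normal bundle of $\Sigma$ by that of $\tilde\Sigma$. It is therefore the universal covering, and (b) holds. This proves Theorem~\ref{t-rigid}.\qed

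\begin{remark}\label{r-sharp}
Theorem~\ref{t-rigid} fails without the distinguishing condition, by the complete pp-waves of \cite{CaiA}. It fails without completeness, by \cite[Remark~3.1]{CaiB}. It also fails for rotating fronts: the near-horizon geometry of the extreme Kerr solution is a complete vacuum Kundt spacetime with a time function \cite{BH99}, and its fronts have spherical sections. We do not classify the rotating case. Nor do we determine exactly which surfaces $\Sigma$, beyond those of Theorem~\ref{t-exist}, give complete and distinguishing bubble waves.
\end{remark}

\end{document}
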